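\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fill}{\textnormal{\textsc{Fill}}}
\newcommand{\Nested}{\textnormal{\textsc{Nested}}}
\newcommand{\Matched}{\textnormal{\textsc{Matched}}}

\title{Four Fifths of the Maximin Share in Strongly Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that indivisible goods can always be divided among $n$ agents with
additive valuations so that each agent receives at least
$\frac45+\frac1{25n}$ of her maximin share. Such an allocation can be computed
in strongly polynomial time. The best guarantee previously known for all $n$
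was $\frac79$, even for existence. The result answers a question of Garg and
Taki, and it also improves the best known guarantee for four agents.
\end{abstract}

\section{Introduction}

There are $n$ agents and $m$ indivisible goods. Agent $i$ has a nonnegative
additive valuation $v_i$. Her \emph{maximin share}~\cite{Budish} is
\[
 \mu_i=\max_{(Q_1,\dots,Q_n)}\ \min_{j}\ v_i(Q_j),
\]
where the maximum is over partitions of the goods into $n$ bundles. An
allocation is \emph{$\alpha$-MMS} if every agent $i$ receives value at least
$\alpha\mu_i$.

\paragraph{Previous results.}
Kurokawa, Procaccia and Wang~\cite{KPW} showed that $\alpha=1$ is not always
attainable and that $\alpha=\frac23$ is. The guarantee for general $n$ was then
improved as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
 & existence & strongly polynomial time\\
\hline
Ghodsi et al.~\cite{GHSSY} & $\frac34$ & \\
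Garg and Taki~\cite{GT} & $\frac34+\frac1{12n}$ & $\frac34$\\
Akrami, Garg, Sharma and Taki~\cite{AGST}
  & $\frac34+\min\{\frac1{36},\frac3{16n-4}\}$ & \\
Akrami and Garg~\cite{AG} & $\frac34+\frac3{3836}$ & \\
Heidari et al.~\cite{HKSS} & $\frac{10}{13}$ & \\
Huang and Zhou~\cite{HZ} & $\frac79$ & $\frac79$\\
This paper & $\frac45+\frac1{25n}$ & $\frac45+\frac1{25n}$\\
\hline
\end{tabular}
\end{center}
Ratios above $\frac79$ were known for very small and for very large $n$. The
ratio is $1$ for $n=2$, at least $\frac{11}{12}$ for $n=3$~\cite{FN}, and at
least $\frac45$ for $n=4$~\cite{GHSSY}. Feige and Grinberg~\cite{FG}, and
independently Lin et al.~\cite{LLTWZ}, recently showed that for every $\rho<1$
there is an $n_\rho$ such that $\rho$-MMS allocations exist whenever
$n\ge n_\rho$. No ratio above $\frac{20}{21}$ holds for all $n$~\cite{EG}.

\paragraph{New results.}
Garg and Taki~\cite{GT} asked whether their approach extends to $\frac45$. We
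prove the following.

\begin{theorem}\label{thm:main}
Every instance with $n$ agents and nonnegative additive valuations has a
$\frac{16n}{20n-1}$-MMS allocation. A $\bigl(\frac45+\frac1{25n}\bigr)$-MMS
allocation can be computed in strongly polynomial time.
\end{theorem}

The first ratio is slightly larger than the second; for $n=4$ it equals
$\frac{64}{79}>0.81$. Theorem~\ref{thm:main} improves the known existence
guarantee for every $n\ge4$ up to the point where the asymptotic results
of~\cite{FG,LLTWZ} take over. Our proof does not use those results. Combined
with them, it shows that $\frac45$ is not the optimal constant.

\begin{corollary}
There is an absolute constant $\gamma>0$ such that every instance with
nonnegative additive valuations has a $(\frac45+\gamma)$-MMS allocation.
\end{corollary}
\begin{proof}
Take $\gamma=1/(25n_{0.9})$. Use~\cite{FG} for $n\ge n_{0.9}$ and
Theorem~\ref{thm:main} for smaller $n$.
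\end{proof}

\paragraph{Method and credit.}
We combine reduction rules with the lone divider method. In that method one
agent proposes as many bundles as there are remaining agents. Some of the
bundles are handed out, in such a way that every agent who remains finds each
of them insufficient. We restrict the divider in two stages. With $k$ agents
left, she must first pair the $2k$ best goods in one fixed way. If no agent can
succeed with that pairing, then no agent has a very valuable good, and an
arbitrary pairing can be allowed. If no agent succeeds with that freedom
either, a certain triple of goods can be removed safely.

Several ingredients are borrowed. The bundles in Rule~1 below, the test
$\{1,2k+1\}$, the nested pairs, and the gain of order $1/n$ from the last bag
all appear in~\cite{GT}. Pairing the best good with the worst good that
suffices is used in~\cite{HKSS,HZ}. The lone divider method for $n$ agents is
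due to Kuhn~\cite{Kuhn}; see~\cite{KPW,AS} for its use with maximin shares, and
\cite{HS,HSS} for versions that restrict the divider's partition. Our
certificates are related to the private witness allocations of~\cite{HZ}, which
also lower values and treat small goods as divisible. The search over targets
follows~\cite{GT,HZ}. The new ingredients are the two-stage restriction, the
triple rule, and an invariant (Definition~\ref{def:cert}) that survives all of
the steps.

\section{The allocation procedure}\label{sec:proc}

An instance is \emph{ordered} if $v_i(1)\ge v_i(2)\ge\dots\ge v_i(m)$ for every
agent $i$. We use the following standard reduction~\cite{BL,BK}; see
also~\cite{GT}. Sorting each agent's values gives an ordered instance with the
same maximin shares. Any allocation of that instance can be converted into an
allocation of the original one in which no agent gets less value. Both steps
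take $O(nm\log m)$ operations. From now on the instance is ordered.

We scale values so that the target is $4$ and the maximin share is about $5$.
An agent \emph{accepts} a bundle if she values it at $4$ or more. Most of the
paper proves the following statement.

\begin{theorem}\label{thm:core}
On any ordered instance, the procedure below gives disjoint bundles to some of
the agents, and each recipient accepts her bundle. Every agent $i$ with
$\mu_i\ge5-\frac1{4n}$ receives a bundle, whatever the other valuations are.
\end{theorem}

The procedure works in rounds. An agent is \emph{active} until she receives a
bundle. At the start of a round, let $k$ be the number of active agents and let
$M$ be the set of remaining goods, renumbered $1,2,\dots$ in the common order.
We append worthless dummy goods as needed, so that $|M|\ge 2k+1$ and the last
good is worthless to everyone. Goods $1,\dots,2k$ are the \emph{top goods}. The
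others form the \emph{pool} $R$.

\paragraph{Proposals.}
For an agent with valuation $v$, the \emph{demand} of a pair $P$ of top goods
is $4-v(P)$. The routine \Fill{} takes a list of $k$ pairs that partition the
top goods and treats them in order. To each pair it adds the earliest unused
pool goods, one at a time, until the agent accepts the bundle. It
\emph{succeeds} if all $k$ bundles are completed.

The routine \Nested{} runs \Fill{} on the pairs $\{j,2k+1-j\}$ for
$j=1,\dots,k$, in this order.

The routine \Matched{} uses two cost functions. For $d\le0$ let
$c(d)=c'(d)=0$, and for $d>0$ let
\[
 c(d)=\max\{1,\ \min\{2,2d\},\ \tfrac32 d\},\qquad
 c'(d)=\max\{1,\ \min\{2,2d\},\ d+\tfrac12\}.
\]
Both functions are nondecreasing, and
\begin{equation}\label{eq:c}
 d+\tfrac12\le c'(d)\le c(d)\le d+1\qquad\text{for }0<d\le2 .
\end{equation}
The $c$-cost of a pairing is the sum of $c(d)$ over the demands $d$ of its
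pairs, and likewise for $c'$. \Matched{} runs \Fill{} on each of the following
$k+2$ lists, and succeeds if one of these runs does.
\begin{enumerate}[label=(\roman*)]
\item A pairing of all top goods with minimum $c'$-cost.
\item For each $q=0,\dots,k$: an arbitrary pairing of the last $2q$ top goods,
followed by a pairing of the first $2(k-q)$ top goods with minimum $c$-cost.
\end{enumerate}

A successful routine yields $k$ disjoint bundles, all accepted by one agent. We
hand out some of them using the following known lemma~\cite{Kuhn,AS}.

\begin{lemma}\label{lem:ef}
Given $k$ bundles and $k$ agents, one of whom accepts every bundle, one can find
in polynomial time a nonempty matching of agents to bundles they accept such
that no unmatched agent accepts a matched bundle.
\end{lemma}
\begin{proof}
Take a maximum matching in the acceptance graph. If it is perfect, use it.
Otherwise fix an unmatched bundle, and let $N'$ be the set of agents reachable
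from it by alternating paths. This set contains the agent who accepts
everything, and by maximality all its members are matched. Any agent who
accepts the bundle of a member of $N'$ is herself in $N'$. So the restriction of
the matching to $N'$ works.
\end{proof}

\paragraph{The rules.}
Each round applies the first applicable rule below, where ``agent'' means
active agent. The procedure stops when no agent is active or no rule applies.
\begin{enumerate}[label=\textbf{Rule \arabic*.},leftmargin=*]
\item If some agent accepts one of $\{1\}$, $\{k,k+1\}$, $\{2k-1,2k,2k+1\}$,
give the first such bundle in this list to an agent who accepts it.
\item If some agent accepts $\{1,2k+1\}$, let $\ell$ be the largest index such
that some agent accepts $\{1,\ell\}$, and give $\{1,\ell\}$ to such an agent.
\item If \Nested{} succeeds for some agent, hand out bundles of her proposal by
Lemma~\ref{lem:ef}.
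\item If \Matched{} succeeds for some agent, hand out bundles of her proposal by
Lemma~\ref{lem:ef}.
\item If some agent accepts a triple $\{j,j+1,j+2\}$, take the largest such $j$
and give this triple to an agent who accepts it.
\end{enumerate}

To analyze \Fill{} we measure pool goods by their \emph{truncated value}
$u(g)=\min\{1,v(g)\}$.

\begin{lemma}\label{lem:fill}
Suppose that \Fill{} still has to treat pairs with demands $d_1,\dots,d_r$, and
that there are \emph{allowances} $a_j\ge\max\{0,d_j\}$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item the unused pool goods have truncated value at least $\sum_j a_j-\frac14$;
\item completing pair $j$ uses truncated value at most $a_j$;
\item the last pair with positive demand, if any, has $a_j\ge d_j+\frac14$.
\end{enumerate}
Then all these pairs are completed.
\end{lemma}
\begin{proof}
When a pair with $d_j>0$ is reached, the unused pool goods are worth at least
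$\sum_{i\ge j}a_i-\frac14$ by (a) and (b). By (c), this is at least $d_j$.
\end{proof}

\section{The invariant}\label{sec:inv}

In Sections~\ref{sec:inv}--\ref{sec:matched} we fix one agent and write $v$ for
her valuation. The objects defined here are used only in the analysis.

\begin{definition}
A \emph{$k$-model} of a set $X$ of goods consists of weights
$0\le w(g)\le v(g)$ for $g\in X$, together with a partition of the goods of
weight greater than $1$ into $k$ possibly empty \emph{bins}, each of total
weight at most $5$. Goods of weight greater than $1$ are \emph{heavy}, and the
others are \emph{light}. The weight of the model is $w(X)$.
\end{definition}

``Value'' always refers to $v$ and ``weight'' to $w$. A bin holds at most four
goods. Weights in a model may be lowered freely; a good whose weight drops to
$1$ or less leaves its bin.

Roughly, the invariant says that the remaining goods have a $k$-model of weight
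at least $5k-\frac14$. Rule~2 can destroy this, but only if the agent's values
have a large gap. In that case we let her add fictitious goods, at a price.

\begin{definition}\label{def:cert}
A \emph{certificate} for $(M,k)$ consists of an integer $t\ge0$, numbers
$\theta,\delta\ge0$, and a $k$-model of the set $X$ obtained by adding to $M$
exactly $t$ new goods of value $\theta$, called \emph{tokens}. We require
\begin{equation}\label{eq:cert}
 w(X)\ \ge\ 5k-\tfrac14+t(1+\delta).
\end{equation}
If $t\ge1$, we also require:
\begin{enumerate}[label=(G\arabic*),nosep]
\item $1+\delta<\theta<\frac43$, and every good of $M$ has value at most
$\delta$ or at least $\theta$;
\item at least $2k$ goods of $M$ have value at least $\theta$.
\end{enumerate}
\end{definition}

We order $X$ by placing the tokens directly after the last good of $M$ of value
at least $\theta$. The numbers $1,2,\dots$ continue to name the goods of $M$. By
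(G2), the first $2k$ goods of $X$ are the top goods. If $v(2k+1)>1$, then by
(G1) good $2k+1$ also precedes all tokens.

We always take the model to be \emph{sorted}, meaning that $w$ is nonincreasing
along $X$. This loses nothing: the $j$th largest weight is at most the $j$th
largest value, so we may reassign the weights in sorted order and carry the bins
along.

Fix a certificate with $k\ge2$. Call $S\subseteq X$ \emph{safe} if
$X\setminus S$ has a $(k-1)$-model of weight at least $w(X)-5$.

\begin{lemma}\label{lem:keep}
Let $S\subseteq M$ be safe. Suppose that $S$ contains at most two top goods, or
that $|S|=3$ and $v(2k+1)>1$. Then there is a certificate for
$(M\setminus S,k-1)$ with the same $t,\theta,\delta$.
\end{lemma}
\begin{proof}
Safety gives~\eqref{eq:cert}. If $t\ge1$, then (G1) is inherited. In the first
case $2k-2$ top goods survive. In the second, $2k-2$ of the goods
$1,\dots,2k+1$ survive. All of these have value at least $\theta$, so (G2)
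holds.
\end{proof}

For $S,T\subseteq X$, write $S\succeq T$ if every initial segment of $X$
contains at least as many goods of $S$ as of $T$. Equivalently, there is an
injection from $T$ to $S$ that sends each good to itself or to an earlier good.
The first description shows that $S\succeq T$ implies
$S\setminus T\succeq T\setminus S$ and $X\setminus T\succeq X\setminus S$.

\begin{lemma}\label{lem:tools}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If $S'$ is safe and $S'\succeq S$, then $S$ is safe.
\item Let $B_0$ be an initial segment of a bin $B$. If $S\succeq B_0$ and
\[
 w(S)+\sum_{g\in B\setminus B_0}(w(g)-1)\le5,
\]
then $S$ is safe. In particular, $S$ is safe if $S\succeq B$ and $w(S)\le5$, and
every bin is safe.
\item If $v(1)<4$, then every set $S$ of two goods with $w(S)\le5$ is safe.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There is an injection from $X\setminus S'$ to $X\setminus S$ that does not
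decrease values. Transport the model along it and give the other goods weight
$0$.

(b) Take an injection $\varphi\colon B_0\setminus S\to S\setminus B_0$ that
sends each good to an earlier one. Each $\varphi(g)$ weighs at least $w(g)$, so
it is heavy. It is not in $B$, because $B_0$ is an initial segment of $B$.
Delete $S$, put each $g\in B_0\setminus S$ in the place of $\varphi(g)$, and
lower the goods still in $B$ to weight $1$. This empties $B$, overfills no bin,
and loses weight at most $5$.

(c) Suppose first that the two goods lie in different bins $B,B'$. Delete them,
merge the two bins, and lower the merged bin to weight $5$ if necessary. The
loss is $\max\{w(S),\,w(B)+w(B')-5\}\le5$.

Otherwise choose a bin $B$ containing all heavy goods of $S$. If $|B|\ge2$, then
$B\succeq S$ and (a) applies. If $B\subseteq S$, then (b) applies. In the
remaining case $|B|=1$ and both goods of $S$ are light. Let $S'$ consist of $B$
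and the first good of $S$. Then $w(S')<4+1$, so $S'$ is safe by (b), and
$S'\succeq S$.
\end{proof}

\section{Rules 1 and 2}

\begin{lemma}\label{lem:rule1}
Suppose that the agent has a certificate and Rule~1 gives $S$ to another agent.
Then $S$ is safe.
\end{lemma}
\begin{proof}
Let $S=\{1\}$. If good $1$ is heavy, its bin $B$ satisfies $B\succeq S$.
Otherwise all bins are empty and Lemma~\ref{lem:tools}(b) applies.

Let $S=\{k,k+1\}$. Nobody accepts $\{1\}$, so $v(1)<4$. If good $k+1$ is heavy,
some bin $B$ contains two of the first $k+1$ goods, and $B\succeq S$. Otherwise
$w(S)<5$ and Lemma~\ref{lem:tools}(c) applies.

Let $S=\{2k-1,2k,2k+1\}$. Now $v(k)+v(k+1)<4$. Any set $T$ containing three of
the first $2k+1$ goods of $X$ satisfies $T\succeq S$, so we are done if some bin
contains three of them. Otherwise the $(2k+1)$st good $z$ of $X$ is light, and
every bin consists of at most two top goods. Some bin $B$ avoids the goods
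$1,\dots,k-1$. Extend $B$ to a two-element subset of $\{k,\dots,2k\}$ and add
$z$. The resulting set $S'$ contains $B$ and has weight at most
$v(k)+v(k+1)+1<5$. So $S'$ is safe, and $S'\succeq S$.
\end{proof}

\begin{lemma}\label{lem:rule2}
Suppose that the agent has a certificate and Rule~2 gives $S=\{1,\ell\}$ to
another agent. Then she has a certificate for $(M\setminus S,k-1)$.
\end{lemma}
\begin{proof}
Rule~1 does not apply and $\ell\ge2k+1$, so $v(1)<4$ and $v(\ell)<\frac43$. If
$v(S)\le5$, use Lemmas~\ref{lem:tools}(c) and~\ref{lem:keep}. Assume $v(S)>5$.

Good $\ell$ is not the last good, since nobody accepts $\{1\}$. Put
$\theta'=v(\ell)$ and $\delta'=v(\ell+1)$. The maximality of $\ell$ gives
$v(1)<4-\delta'$, and hence
\[
 1+\delta'<5-v(1)<\theta'<\tfrac43 .
\]
Thus (G1) and (G2) hold for $\theta',\delta'$. If $t\ge1$, then $\theta'>1$,
$\delta'<\frac13$ and the old condition (G1) give $\theta'\ge\theta$ and
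$\delta'\le\delta$. Therefore, for any $t$, the same model is a certificate with
parameters $t,\theta',\delta'$, the tokens now having value $\theta'$. Every
heavy good now has value at least $v(\ell)$.

Suppose that good $1$ shares a bin with another good $g$. Discarding this bin
gives a $(k-1)$-model of $X\setminus\{1,g\}$ of weight at least $w(X)-5$. Since
$v(g)\ge v(\ell)$, good $g$ can take over the role of $\ell$ in this model. So
$S$ is safe and Lemma~\ref{lem:keep} applies.

Otherwise good $1$ is alone in its bin, or all bins are empty. Delete good $1$
and an empty bin, and replace good $\ell$ by a new token with the same weight.
This gives a $(k-1)$-model with $t+1$ tokens and weight at least
\[
 5k-\tfrac14+t(1+\delta')-(4-\delta')
 =5(k-1)-\tfrac14+(t+1)(1+\delta').
\]
At least $\ell-2\ge2(k-1)$ goods of $M\setminus S$ have value at least
$\theta'$, so this is a certificate.
\end{proof}

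\section{Rule 3: nested pairs}

We first show that a rejected bundle built on a nested pair is always safe. We
then show that an agent with no large pool good can complete the nested pairs.

\begin{lemma}\label{lem:nestsafe}
Fix a certificate with $k\ge2$. If $S$ contains $\{j,2k+1-j\}$ for some
$j\le k$, and $v(S)<4$, then $S$ is safe.
\end{lemma}
\begin{proof}
Give score $2$ to the goods $1,\dots,j-1$, score $1$ to the goods
$j,\dots,2k-j$, and score $0$ to all others. The total score is $2k-1$, so some
bin $B$ has score at most $1$. Its first good, if any, comes no earlier than
$j$. Its second good, if any, comes no earlier than $2k+1-j$. Hence
$S\succeq B_0$, where $B_0$ consists of the first $\min\{2,|B|\}$ goods of $B$.

The sum $\sum_{g\in B\setminus B_0}(w(g)-1)$ is $0$ if $|B|\le2$, at most
$\frac53-1$ if $|B|=3$, and at most $\frac52-2$ if $|B|=4$. So
Lemma~\ref{lem:tools}(b) applies.
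\end{proof}

\begin{lemma}\label{lem:nested}
Suppose that the agent has a certificate, Rules~1 and~2 do not apply, and
$s:=v(2k+1)\le1$. Then \Nested{} succeeds for her.
\end{lemma}
\begin{proof}
Let $P_j=\{j,2k+1-j\}$ and $d_j=4-v(P_j)$. Since Rules~1 and~2 do not apply,
\[
 v(1)<4-s,\qquad v(k+1)<2,\qquad d_k>0 .
\]
On the pool we have $u=v$, and completing a pair with demand $d>0$ uses value at
most $d+s$. We construct allowances for Lemma~\ref{lem:fill}.

Let $h$ be the largest index with $v(P_h)>5$, or $h=0$ if there is none. Then
$h<k$. If $h=0$ and $t=0$, then~\eqref{eq:cert} gives
$v(R)\ge\sum_j(d_j+1)-\frac14$, and the allowances $a_j=d_j+1\ge0$ work.

Otherwise put $y=v(2k+1-h)$ if $h\ge1$, and $y=\theta$ if $h=0$. If $h\ge1$,
then $y>5-v(h)>1+s$. If $t\ge1$, then (G1) and (G2) give $s\le\delta$ and
$y\ge\theta>1+s$. So in all cases
\[
 1+s<y<2 .
\]
Let $\lambda=y/(1+s)$, so that $1<\lambda\le y$. Define an additive function $f$
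on $X$ by
\[
 f(g)=\begin{cases}
 5-y & \text{for }g\in\{1,\dots,h\},\\
 v(g) & \text{for }g\in\{h+1,\dots,2k-h\},\\
 \min\{y,\lambda v(g)\} & \text{for all other goods, including tokens.}
 \end{cases}
\]
Goods in the second line have value at least $y$, and goods in the third have
value at most $y$. It follows that:
\begin{itemize}[nosep]
\item $f(g)\ge v(g)$ for every $g\notin\{1,\dots,h\}$;
\item $f(g)\ge\min\{y,\lambda w(g)\}$ for every $g$, so
$f(g)\ge\lambda w(g)$ for light $g$;
\item $f(g)=y$ for tokens, and $f(g)=\lambda v(g)$ for pool goods.
\end{itemize}

\medskip\noindent\emph{A lower bound on $f(M)$.}
We claim that every bin $B$ satisfies
\begin{equation}\label{eq:bin}
 f(B)+\lambda(5-w(B))\ge5 .
\end{equation}
If $B$ avoids $1,\dots,h$, this follows from $f(B)\ge w(B)$ and $\lambda\ge1$.
If $B$ contains $g\in\{1,\dots,h\}$, then $f(g)=5-y$ and
\[
 f(B\setminus\{g\})+\lambda(5-w(B))\ \ge\ \min\{y,\lambda(5-w(g))\}\ =\ y,
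\]
because $5-w(g)>1+s$. This proves~\eqref{eq:bin}. Summing over the bins and the
light goods, and using~\eqref{eq:cert}, we obtain
\[
 f(X)\ \ge\ 5k+\lambda(w(X)-5k)\ \ge\ 5k-\tfrac\lambda4+ty .
\]
Hence $f(M)\ge5k-\frac\lambda4$. With $a_j=(5-f(P_j))/\lambda$, this says that
$v(R)\ge\sum_ja_j-\frac14$.

\medskip\noindent\emph{Checking the allowances.}
For $j\le h$ we have $v(j)>5-y>3$, so
\[
 a_j=\max\{0,\ 1+s-v(2k+1-j)\}\ \ge\ \max\{0,\ d_j+s\}.
\]
For $j>h$ we have $a_j=(1+d_j)(1+s)/y\ge0$. Put $e=y-1$, so that $s<e<1$. Both
goods of $P_j$ have value at least $y$, so $d_j\le2-2e$. If $d_j>0$, then
\begin{align*}
 y(a_j-d_j-s)&=1+d_js-e(d_j+s)\ \ge\ 1-e(2-e)\ \ge\ 0,\\
 y(a_j-d_j)&\ge1-ed_j\ \ge\ 1-2e(1-e)\ \ge\ \tfrac12 .
\end{align*}
Thus $a_j\ge d_j+s$, and $a_j\ge d_j+\frac14$ because $y<2$. This covers the last
pair $P_k$, so Lemma~\ref{lem:fill} applies.
\end{proof}

\section{Rules 4 and 5: arbitrary pairs and a triple}\label{sec:matched}

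Suppose that the agent has a certificate and none of Rules~1--3 applies. By
Lemma~\ref{lem:nested}, $s:=v(2k+1)>1$. Therefore good $2k+1$ precedes all
tokens, and the failure of Rules~1 and~2 gives
\begin{equation}\label{eq:star}
 1<s<\tfrac43,\qquad
 v(g)<4-s\ \text{ for all }g\in X,\qquad
 v(g)\le s\ \text{ for all non-top }g\in X .
\end{equation}
In particular every good has value less than $3$. Under these bounds the divider
may pair the top goods in any way.

\begin{lemma}\label{lem:pairsafe}
Fix a certificate with $k\ge2$, and suppose that~\eqref{eq:star} holds for some
number $s$. If $S$ contains exactly two top goods and $v(S)<4$, then $S$ is
safe.
\end{lemma}
\begin{proof}
Delete $S$ from the model. It suffices to eliminate one bin at a further loss of
at most $1$. Call a heavy non-top good \emph{medium}. Lowering a medium good to
weight $1$ loses less than $\frac13$.

If some bin now has no top good, lower all its goods to $1$. The loss is at most
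$1$ if it has at most three goods, and at most $5-4=1$ if it has four.

Otherwise every bin has a top good. Only $2k-2$ top goods remain, so two bins
$B,B'$ have exactly one each. Let $x,x'$ be the weights of these two top goods.

\medskip\noindent\emph{Case 1: $x+x'\ge5$.}
We have
\[
 x+\sum_{g\in B\text{ medium}}(w(g)-1)\le3 .
\]
Indeed, the left side is less than $3$ if $B$ has no medium good, at most
$(4-s)+(s-1)$ if it has one, and at most $5-2$ if it has more. The same holds for
$B'$. Put the two top goods in one bin, lower their total weight to $5$, and
lower the medium goods of $B\cup B'$ to $1$. The loss is at most $3+3-5=1$.

\medskip\noindent\emph{Case 2: $x+x'<5$.}
If $B\cup B'$ has no medium good, merge the two bins. Otherwise, since the model
is sorted, both deleted top goods were heavy and weighed at least as much as any
medium good. Say that $e\in\{0,1,2\}$ of them lay in $B\cup B'$. Then the weight
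now in $B\cup B'$ is at most $10-e$.

Move a medium good of $B\cup B'$ into the place of each of the other $2-e$
deleted top goods, as long as medium goods are available. Then replace $B$ and
$B'$ by a single bin holding their two top goods, and add their remaining medium
goods to it while any fits. Lower the $r$ medium goods left over to weight $1$.

If $r\ge1$, then all $2-e$ moves were made, and the new bin together with one
leftover good weighed more than $5$. Every medium good weighed more than $1$, so
\[
 10-e>5+(r-1)+(2-e).
\]
Thus $r\le3$, and the loss is at most $1$.
\end{proof}

Call a bin \emph{flat} if it has exactly three goods and their weights
$x_1\ge x_2\ge x_3$ satisfy
\[
 x_1<2,\qquad x_1+x_2<\tfrac72,\qquad x_1+x_2+x_3\ge4 .
\]
The next two lemmas show that a flat bin is the only obstacle to \Matched{}, and
that a flat bin makes Rule~5 safe.

\begin{lemma}\label{lem:matched}
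Suppose that the agent has a certificate and none of Rules~1--3 applies. Then
\Matched{} succeeds for her, or she has a certificate with a flat bin.
\end{lemma}
\begin{proof}
While some bin has four goods and another has at most one, move the lightest good
of the former to the latter. It fits, because $\frac54+3<5$, and the number of
bins with four goods drops. So we may assume that if some bin has four goods, then
all bins have at least two. Suppose that no bin is flat after these moves.

\medskip\noindent\emph{The pool.}
For a bin $B$ put
\[
 A(B)=|B|+3-w(B).
\]
This is nonnegative, since a bin weighs at most $5$ and a single good weighs less
than $3$. Heavy goods have $u=1$ and light goods have $u\ge w$, so
$u(X)\ge w(X)+\sum_B(|B|-w(B))$. Top goods and tokens have $u=1$, so
$u(R)=u(X)-2k-t$. With~\eqref{eq:cert} this gives
\begin{equation}\label{eq:pool}
 u(R)\ \ge\ \sum_BA(B)-\tfrac14 .
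\end{equation}

\medskip\noindent\emph{Turning bins into pairs.}
Let the \emph{core} of $B$ be its first $\min\{2,|B|\}$ goods, and put
\[
 d(B)=4-w(\mathrm{core}(B))-\bigl(2-|\mathrm{core}(B)|\bigr)\ \le\ 2 .
\]
Given any $p$ bins, the goods $1,\dots,2p$ can be split into pairs, one for each
of these bins, so that the pair for $B$ has demand at most $d(B)$. To see this,
list the goods of the $p$ cores in order and replace the $i$th of them by good
$i$, which is at least as valuable. Then complete the short cores with the unused
goods among $1,\dots,2p$. Each of those has value greater than $1$.

We claim that
\begin{equation}\label{eq:costs}
 c(d(B))\le A(B)\ \text{ if }|B|\le3,\qquad\qquad
 c'(d(B))\le A(B)\ \text{ for every bin }B .
\end{equation}
Write $d=d(B)$ and assume $d>0$, since otherwise both costs are $0$. Let
$x_1\ge x_2\ge\cdots$ be the weights in $B$.
\begin{itemize}
\item If $|B|\le2$, then $A(B)=d+1$, and~\eqref{eq:c} applies.
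\item If $|B|=3$, then $A(B)=6-w(B)=d+2-x_3$. So $A(B)\ge1$, and
$A(B)\ge\frac32d$ because $d\le4-2x_3$. It remains to show that
$A(B)\ge\min\{2,2d\}$. Since $B$ is not flat, one of three cases occurs. If
$x_1\ge2$, then $d\le2-x_3$ and $A(B)\ge2d$. If $x_1+x_2\ge\frac72$, then
$2d\le1\le A(B)$. If $w(B)<4$, then $A(B)>2$. Hence
$c'(d)\le c(d)\le A(B)$.
\item If $|B|=4$, then $A(B)=7-w(B)\ge2$, and
$A(B)=d+3-x_3-x_4\ge d+\frac12$. Hence $c'(d)\le A(B)$.
\end{itemize}
This proves~\eqref{eq:costs}.

\medskip\noindent\emph{What \Fill{} uses.}
Every pair of top goods has demand less than $2$. Suppose that \Fill{} completes a
pair of demand $d>0$ with $r$ goods. Their truncated value is at most $r$. If
$r\ge2$, it is also less than $d+d/(r-1)$, because the first $r-1$ goods are worth
less than $d$ in total and the last is worth no more than any of them. So the
truncated value used is at most $1$ for $r=1$, at most $\min\{2,2d\}$ for $r=2$,
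and at most $\frac32d$ for $r\ge3$. In all cases it is at most $c(d)$.

\medskip\noindent\emph{The case $t\ge1$.}
Two goods of value at least $\theta$ complete any pair. So if $r\ge3$, then by
(G1) the last good has value at most $\delta<\frac13$, and the truncated value used
is less than $d+\frac12$. Thus each pair uses at most $c'(d)$.
By~\eqref{eq:costs}, applied to all $k$ bins, list~(i) has $c'$-cost at most
$\sum_BA(B)$. By~\eqref{eq:c} and~\eqref{eq:pool}, Lemma~\ref{lem:fill} applies
with the allowances $c'(d_j)$.

\medskip\noindent\emph{The case $t=0$.}
Let $q$ be the number of bins with four goods, and take list~(ii) for this $q$. If
$q\ge1$, there are at least $2k+2q$ heavy goods, so the first $2q$ pool goods have
value greater than $1$. Hence the first $q$ pairs are completed, and they use
truncated value at most $2q\le\sum_{|B|=4}A(B)$. By~\eqref{eq:pool}, the unused
pool goods then have truncated value at least $\sum_{|B|\le3}A(B)-\frac14$.
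By~\eqref{eq:costs}, applied to the other $k-q$ bins, the remaining pairs have
$c$-cost at most $\sum_{|B|\le3}A(B)$. So Lemma~\ref{lem:fill} applies with the
allowances $c(d_j)$.
\end{proof}

\begin{lemma}\label{lem:triple}
Suppose that none of Rules~1--4 applies and the agent has a certificate with a flat
bin. Then Rule~5 applies. If it gives its triple $S$ to another agent, then $S$ is
safe.
\end{lemma}
\begin{proof}
Let $B=\{g_1,g_2,g_3\}$ be the flat bin, listed in order. Recall that the first
$2k+1$ goods of $X$ are $1,\dots,2k+1$. The agent values $B$ at $4$ or more but
rejects $\{2k-1,2k,2k+1\}$. So $g_1$ is a good $p\le2k-2$, and she accepts
$\{p,p+1,p+2\}\succeq B$. Hence Rule~5 applies, with $S=\{j,j+1,j+2\}$ and $j\ge p$.
Also $j\le2k-2$, because Rule~1 does not apply.

By the maximality of $j$ she rejects $\{j+1,j+2,j+3\}$. Since $v(j+3)\ge s>1$, we
get
\[
 v(j+1)+v(j+2)<3,\qquad v(j+2)<\tfrac32 .
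\]
Let $S'$ consist of $g_1$, the earlier of $g_2$ and $j+1$, and the earlier of $g_3$
and $j+2$. These are three distinct goods, and both $S'\succeq B$ and $S'\succeq S$
hold. By Lemma~\ref{lem:tools}(a,b) it suffices to show that $w(S')\le5$.

If $j+1$ strictly precedes $g_2$, then $S'=\{g_1,j+1,j+2\}$ and $w(S')<2+3$.
Otherwise, either $S'=B$, or $S'=\{g_1,g_2,j+2\}$ and $w(S')<\frac72+\frac32$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By construction the bundles are disjoint and accepted by their recipients. Fix an
agent whose maximin share is at least $5-\frac1{4n}$. Take a partition attaining
her maximin share, and choose weights $w\le v$ so that each part weighs exactly
$5-\frac1{4n}$. The heavy goods of the parts form the bins of an $n$-model of weight
$5n-\frac14$. So she starts with a certificate with $t=0$. Appending dummy goods
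does not affect certificates.

Consider a round in which she is active and has a certificate. Some rule applies:
if Rules~1--4 do not, then Lemma~\ref{lem:matched} gives a certificate with a flat
bin, and Rule~5 applies by Lemma~\ref{lem:triple}. We check that if she remains
active, she has a certificate after the round.
\begin{itemize}
\item For Rule~1, use Lemmas~\ref{lem:rule1} and~\ref{lem:keep}. For Rule~2, use
Lemma~\ref{lem:rule2}.
\item Under Rules~3 and~4, each bundle handed out contains exactly two top goods
and, by Lemma~\ref{lem:ef}, is worth less than $4$ to her. Remove these bundles one
at a time, decreasing $k$ by one each time. After each removal, the new top goods
are exactly the surviving old ones. So the surviving nested pairs are nested pairs
of the new state. Likewise~\eqref{eq:star}, which holds when Rule~4 is reached,
remains true with the same number $s$. Each removal is therefore covered by
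Lemma~\ref{lem:nestsafe} (for Rule~3) or Lemma~\ref{lem:pairsafe} (for Rule~4),
followed by Lemma~\ref{lem:keep}.
\item For Rule~5, use Lemmas~\ref{lem:matched}, \ref{lem:triple}
and~\ref{lem:keep}, recalling that $v(2k+1)>1$.
\end{itemize}
Thus the procedure cannot stop while she is active. Every round serves at least one
agent, so she receives a bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An agent has $\mu_i=0$ exactly when she values fewer than $n$ goods positively. We
may discard such agents, since decreasing $n$ decreases neither the other agents'
maximin shares nor the claimed ratios. So assume that every $\mu_i$ is positive.
Goods left over by the procedure may be assigned arbitrarily.

For positive targets $\tau_1,\dots,\tau_n$, run the procedure on the valuations
$(5-\frac1{4n})v_i/\tau_i$. By Theorem~\ref{thm:core}, every agent with
$\tau_i\le\mu_i$ is served. Every served agent gets original value at least
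$\rho\tau_i$, where
\[
 \rho=\frac{4}{5-\frac1{4n}}=\frac{16n}{20n-1}.
\]
Taking $\tau_i=\mu_i$ proves the existence statement.

For the algorithm, compute
\[
 U_i=\min_{0\le r<n}\frac{v_i(\{r+1,\dots,m\})}{n-r}.
\]
We use the standard bounds $U_i/2\le\mu_i\le U_i$. The upper bound holds because at
least $n-r$ parts of any $n$-partition avoid the first $r$ goods. For the lower
bound, let $r$ be the number of goods worth at least $U_i/2$, and make each of them
a bundle. If $r<n$, the other goods are worth at least $(n-r)U_i$ in total and less
than $U_i/2$ each. Grouping them greedily gives $n-r$ further bundles with values in
$[U_i/2,U_i)$.

Let $\varepsilon=1/(400n^2)$ and start with $\tau_i=U_i$. Run the procedure. If
some agents are not served, decrease the target $\tau_i$ of each of them by
$\varepsilon U_i/2$, and run the procedure again from the beginning.

A target is decreased only when it exceeds $\mu_i$, and then by at most
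$\varepsilon\mu_i$. So $\tau_i\ge(1-\varepsilon)\mu_i$ at all times. After
$1/\varepsilon$ decreases we would have $\tau_i=U_i/2\le\mu_i$, so no target is
decreased more often than that. Hence within $400n^3+1$ runs there is one that
serves every agent. In that run agent $i$ gets at least
\[
 \rho(1-\varepsilon)\mu_i
 =\frac{16n}{20n-1}\cdot\frac{(20n-1)(20n+1)}{400n^2}\,\mu_i
 =\Bigl(\frac45+\frac1{25n}\Bigr)\mu_i .
\]

Each run has at most $n$ rounds. The work in a round is dominated by $O(n^2)$ calls
of \Fill{} and $O(n^2)$ minimum-cost perfect matching problems on at most $2n$
vertices. Such matching problems are solvable in strongly polynomial
time~\cite{Edmonds,Lawler}. All targets, scaled values and costs have size
polynomial in the input size. So the algorithm is strongly polynomial.
\end{proof}

\end{document}
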